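\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Non-exceptional permutations of degree about $q^{1/3}$]{Non-exceptional permutation polynomials of degree about $q^{1/3}$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Weil bound, a rational function of degree $n$ that permutes $\PP^1(\F_q)$ is exceptional when $q\ge 4n^4$. We prove that the true threshold is at least cubic in $n$, in every characteristic. For instance, for every prime power $r>2$ with $r\not\equiv1\bmod 3$ we construct a permutation polynomial of $\F_{r^3}$ of degree $3r$ whose monodromy group is alternating or symmetric. For planar and for almost perfect nonlinear polynomials we show that the exponent $4$ cannot be lowered. We also answer a question of Guralnick, Tucker and Zieve by replacing their factorial threshold for surjective covers of curves with a polynomial one.
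\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p$, and write $\F_q$ for the field with $q$ elements. A rational function over $\F_q$ is \emph{exceptional} if it permutes $\PP^1(\F_{q^m})$ for infinitely many $m$. The Galois-theoretic classification of the permutations of $\PP^1(\F_q)$ of a given degree has two steps. One first determines the exceptional functions, and then treats the finitely many fields over which a non-exceptional function can be a permutation. Ferraguti and Micheli \cite{FM} did this in degree three, where the second step produces nothing new. They pointed out that it does produce something in higher degree, and Ding and Zieve \cite{DZ} listed the additional functions in degree four.

For polynomials the first step is well understood; see \cite{FGS,GRZ} and the recent preprint \cite{affine}. This paper concerns the second step. For $n\ge4$, let $C(n)$ be the largest $q$ such that $\PP^1(\F_q)$ is permuted by a non-exceptional rational function of degree at most $n$. Thus $C(n)$ marks the point beyond which a classification of exceptional functions is a classification of permutations. The argument of Davenport and Lewis \cite{DL}, in the form given by Guralnick, Tucker and Zieve \cite{GTZ}, shows that $C(n)<4n^4$. The familiar examples are far from this bound. Those of degree below $\sqrt q$ recorded in Zieve's survey \cite{Zieve} are $X^{10}+3X$ over $\F_{343}$ and one family in characteristic $2$, along which $q/n^2$ stays bounded.

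Our main result gives examples with $q$ of order $n^3$ in every characteristic.

\begin{theorem}\label{thm:main}
Let $r$ be a prime power, let $q=r^3$, and let $f$ be a polynomial in Table \ref{tab}, of degree $n$. Then $f$ permutes $\F_q$, and its geometric monodromy group contains the alternating group $A_n$. In particular, $f$ is not exceptional.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.9}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $r$ & $f$ & Conditions & Size of $q$\\
\hline
I & $r\equiv 2\bmod 3$ & $(cX^r-X)^3+(1-c^3)X^{3r}$ & $c\in\F_r\setminus\{0,1\}$ & $n^3/27$\\
\hline
II & $r\equiv 0\bmod 3$ & $X^{3r}+bX^{r+2}-X^3$ & $-b$ a non-square in $\F_r$ & $n^3/27$\\
\hline
III & $r$ even & $(X^r+\alpha X)(X^r+\alpha^{-2}X)$ & $\alpha\in\F_r^*$, $\alpha^3\ne1$ & $n^3/8$\\
\hline
IV & $r=Q^k$ & $X^{(Q^3r+1)/\delta}-\omega X^{(r+Q^3)/\delta}$ & $\omega\in\F_q^*$ of order $r^2+r+1$ & $\ge n^3/(8Q^9)$\\
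\hline
\end{tabular}
\medskip
\caption{Non-exceptional permutation polynomials of $\F_q$, where $q=r^3$. In row IV, $Q$ is any prime power, $k>1$ is prime to $6$, and $\delta=\gcd(2,Q-1)$.}
\label{tab}
\end{table}

For example, row I with $c=-1$ says that
\[
X^{3p}-3X^{2p+1}-3X^{p+2}-X^3
\]
permutes $\F_{p^3}$ for every prime $p\equiv5\bmod 6$, and permutes only finitely many extensions of that field. Row IV with $Q=p$ covers every characteristic. Choosing in row III the power $r$ of $2$ with $n/4<r\le n/2$, we obtain the lower bounds in the next statement.

\begin{corollary}\label{cor:main}
For all $n\ge16$ we have $n^3/64<C(n)<4n^4$. If moreover $n$ is a power of $2$, then $C(n)\ge n^3/8$.
\end{corollary}

The constant in the fixed point criterion \cite[Theorem 3.2]{FM} therefore has to grow at least like $n^3$.

We do not determine whether the true exponent is $3$, $4$ or in between. The upper bound comes from counting points on an absolutely irreducible factor of $f(X)-f(Y)$, and our second result shows that this count is sharp in order of magnitude. Recall that $f$ is \emph{planar} on a finite field $L$ of odd characteristic if $x\mapsto f(x+a)-f(x)$ is bijective for every $a\in L^*$. In characteristic $2$, it is \emph{almost perfect nonlinear} (APN) if all these maps are two-to-one.

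\begin{theorem}\label{thm:quartic}
Let $k$ be odd and positive. Put $(r,s,d)=(2^k,16,3)$ if $p=2$, and $(r,s,d)=(p^{2k},p^2,2)$ if $p$ is odd. Let $q=r^4$, let $\gamma$ generate $\F_q^*$, and set
\[
f=\gamma X^{r+s}-\gamma^rX^{rs+1},\qquad\text{so that}\quad \deg f=sq^{1/4}+1 .
\]
\begin{enumerate}
\item For $x,y\in\F_q$, we have $f(x)=f(y)$ if and only if $x^d=y^d$.
\item The polynomial $(f(X)-f(Y))/(X^d-Y^d)$ is absolutely irreducible.
\item The polynomial $f$ is APN (for $p=2$) or planar (for $p$ odd) on $\F_q$, but on only finitely many extensions of $\F_q$.
\end{enumerate}
\end{theorem}

In particular, the exponent in Rodier's bound $0.45\,q^{1/4}+0.5$ for the degree of APN polynomials \cite[Th\'eor\`eme 4.1]{Rodier} is optimal.

Our last result is an upper bound. Consider a cover of curves of degree $n$ whose source has genus $g$. By \cite[Theorem 2]{GTZ}, injectivity on rational points forces exceptionality when $\sqrt q>2n^2+4ng$, and surjectivity does so when $\sqrt q>n!\,(3g+3n)$. The authors of \cite{GTZ} ask whether this difference is real, and raise the possibility that no polynomial in $n$ can replace $n!$. In fact the two bounds can be taken of the same order.

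\begin{theorem}\label{thm:surj}
Let $\varphi\colon \mathcal X\to\mathcal Y$ be a separable morphism of degree $n\ge 2$ between smooth, projective, geometrically irreducible curves over $\F_q$, and let $g$ be the genus of $\mathcal X$. If $\varphi$ maps $\mathcal X(\F_q)$ onto $\mathcal Y(\F_q)$ and $\sqrt q\ge 2n^2+6ng$, then $\varphi$ is exceptional.
\end{theorem}

Some of our polynomials have appeared before for other purposes. Many permutation polynomials of $\F_{r^3}$ are known, often of degree about $r^2$; see \cite{Bartoli,WZBW}, and \cite{DSX} for a recent general method. As far as we know, rows I and II are new in odd characteristic, and so is row IV. As a function, row III is linearly equivalent to $X^{r+1}$, and it is a relative of the quadratic permutations in \cite{BCHO}. For $Q=2$, row IV is a member of the family of permutation binomials of Budaghyan, Carlet and Leander \cite{BCL}, with their exponent parameter equal to $k+3$ and with exponents reduced modulo $q-1$. So a cubic bound in characteristic $2$ is latent in \cite{BCL}, although we have not seen it pointed out. Likewise, the binomials of Theorem \ref{thm:quartic} are, up to notation, special members of the APN family of \cite{BCL} in dimension $4k$ and of Bierbrauer's planar family \cite{Bierbrauer}. Our contribution there is the choice of parameters, its consequence for the Weil threshold, and a short direct proof.

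The paper is arranged as follows. Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:tool} derives from them a criterion for a polynomial to have alternating or symmetric monodromy. Theorem \ref{thm:main} is proved in Section \ref{sec:cubic} for rows I and II, in Section \ref{sec:even} for row III, and in Section \ref{sec:binomial} for row IV. Sections \ref{sec:quartic} and \ref{sec:surj} contain the proofs of Theorems \ref{thm:quartic} and \ref{thm:surj}, and Section \ref{sec:final} lists open problems.

\section{Preliminary results}\label{sec:prelim}

Let $\varphi\colon\mathcal X\to\mathcal Y$ be a separable morphism of smooth, projective, geometrically irreducible curves over $\F_q$. It is called exceptional if the diagonal is the only geometrically irreducible component of $\mathcal X\times_{\mathcal Y}\mathcal X$ defined over $\F_q$. For separable rational functions this agrees with the definition in the introduction \cite{Cohen,GTZ}.

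\begin{lemma}[{\cite[Section 2]{GTZ}}]\label{lem:GTZ}
Suppose that $\varphi$ has degree $n$ and $\mathcal X$ has genus $g$. Let $\mathcal C$ be a geometrically irreducible component of $\mathcal X\times_{\mathcal Y}\mathcal X$, defined over $\F_q$ and different from the diagonal. Then $\mathcal C$ meets the diagonal in at most $2g+2n-2$ points, and
\[
\#\mathcal C(\F_q)\ge q+1-2\bigl((n-2)^2+2(n-1)g\bigr)\sqrt q .
\]
\end{lemma}

Now let $f\in\F_q[X]$ have degree $n\ge2$ and $f'\neq0$. Its \emph{geometric monodromy group} $G\le S_n$ is the Galois group of $f(X)-t$ over $\overline{\F}_q(t)$. For $\xi\in\overline{\F}_q$, let $e(\xi)$ be the multiplicity of $\xi$ as a root of $f(X)-f(\xi)$. We call $\xi$ a \emph{critical point} if $f'(\xi)=0$, that is, if $e(\xi)>1$. We use three standard facts.
\begin{itemize}
\item The group $G$ is primitive if and only if $f$ is not a composition of two polynomials of degree at least $2$ over $\overline{\F}_q$.
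\item The orbits of an inertia group over $t=t_0$ have sizes $e(\xi)$, where $\xi$ runs through $f^{-1}(t_0)$; see \cite[Lemma 2.1]{FM}.
\item If $G$ is doubly transitive, then $(f(X)-f(Y))/(X-Y)$ is absolutely irreducible, so $f$ is not exceptional.
\end{itemize}

\begin{theorem}[Jordan, Marggraf; {\cite[Theorem 13.5]{Wielandt}}]\label{thm:JM}
Let $G\le S_n$ be primitive. If some subgroup of $G$ is transitive on $e$ points and fixes the other $n-e$, where $1<e<n/2$, then $G$ contains $A_n$.
\end{theorem}

\section{Critical points and large monodromy}\label{sec:tool}

The following criterion will apply to all four rows of Table \ref{tab}.

\begin{lemma}\label{lem:tool}
Let $f\in\F_q[X]$ have degree $n\ge2$, and assume that:
\begin{enumerate}
\item $\deg f'\ge n/p$;
\item distinct critical points have distinct images under $f$;
\item for every critical point $\xi$ we have $e(\xi)<n/2$, and $e(\xi)$ is either a prime or prime to $n$.
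\end{enumerate}
Then the geometric monodromy group of $f$ contains $A_n$, and $f$ is not exceptional.
\end{lemma}

\begin{proof}
Suppose that $f=f_1\circ f_2$ over $\overline{\F}_q$, with both factors of degree at least $2$. If $f_1'$ were constant, then $p$ would divide $\deg f_1$, and we would have $\deg f'=\deg f_2'<\deg f_2\le n/p$. This contradicts (1), so $f_1'$ has a root $w$.

Every root of $f_2-w$ is a critical point of $f$ with image $f_1(w)$. By (2) there is only one such root $\xi$. Hence $e(\xi)$ is the product of $\deg f_2$ and the multiplicity of $w$ as a root of $f_1-f_1(w)$, which is at least $2$. So $e(\xi)$ is composite and shares the factor $\deg f_2$ with $n$, contradicting (3). Thus $G$ is primitive.

By (1) there is a critical point $\xi$. By (2), an inertia group over $f(\xi)$ is transitive on $e(\xi)$ roots and fixes the others. Theorem \ref{thm:JM} gives $A_n\le G$. Since $n>2e(\xi)\ge4$, the group $G$ is doubly transitive.
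\end{proof}

\section{Permutations given by binary cubic forms}\label{sec:cubic}

In Sections \ref{sec:cubic}--\ref{sec:binomial}, $r$ is a power of $p$ and $K=\F_{r^3}$. We write $\Tr$ and $\N$ for the trace and norm from $K$ to $\F_r$. Every $\F_r$-plane in $K$ has the form
\[
\Pi_\beta=\{z\in K:\Tr(\beta z)=0\},
\]
where $\beta\in K^*$ is unique up to a factor in $\F_r^*$.

For $a,b\in\F_r$ put
\[
H(U,V)=U^3-aU^2V+bUV^2-V^3,\qquad f(X)=H(X^r,X).
\]
The idea is that the trace and norm of $f(x)$ depend only on two elements of $\F_r$, and that these two elements turn the equation $f(x)=t$ into a linear one.

\begin{lemma}\label{lem:identities}
Let $x\in K^*$, and put $t=f(x)$,
\[
u=\Tr(x^{2r+1})-b\N(x),\qquad v=\Tr(x^{r+2})-a\N(x).
\]
Then
\[
t\,x^{r^2}=vx^r-ux,\qquad \Tr(t)=bv-au,\qquad \N(t)=-H(u,v).
\]
\end{lemma}

\begin{proof}
Write $x_i=x^{r^i}$ and $\nu=x_0x_1x_2$. Then
\[
u+b\nu=x_0x_1^2+x_1x_2^2+x_2x_0^2,\qquad v+a\nu=x_0^2x_1+x_1^2x_2+x_2^2x_0 .
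\]
Expanding gives
\[
vx_1-ux_0=x_2\,(x_1^3-ax_0x_1^2+bx_0^2x_1-x_0^3)=x_2t,
\]
which is the first identity. As $\Tr(x_1^3-x_0^3)=0$, we have
\[
\Tr(t)=-a(u+b\nu)+b(v+a\nu)=bv-au .
\]
Finally, the norm of the first identity is
\begin{align*}
\nu\N(t)&=(vx_1-ux_0)(vx_2-ux_1)(vx_0-ux_2)\\
&=\nu(v^3-u^3)-uv^2(u+b\nu)+u^2v(v+a\nu)=-\nu H(u,v).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:cubic}
Assume that $r\not\equiv1\bmod3$, that $a+b+3\ne0$, and that
\[
\Psi\colon\F_r^2\to\F_r^2,\qquad (u,v)\mapsto\bigl(bv-au,\;H(u,v)\bigr)
\]
is bijective. Then $f$ permutes $K$.
\end{theorem}

\begin{proof}
The hypothesis on $r$ says that $1$ is the only cube root of unity in $\F_r$. Let $x\in K^*$, and let $t,u,v$ be as in Lemma \ref{lem:identities}. Since $\Psi(u,v)=(\Tr (t),-\N (t))$, the pair $(u,v)$ is determined by $t$.

We first show that $t\ne0$. Otherwise $u=v=0$. The element $z=x^{r-1}$ then satisfies
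\[
\N(z)=1,\qquad \Tr(z)=\frac{\Tr(x^{r+2})}{\N(x)}=a,\qquad \Tr(z^{-1})=\frac{\Tr(x^{2r+1})}{\N(x)}=b .
\]
So its characteristic polynomial over $\F_r$ is $H(U,1)$. Since $(1,0)$ lies in the image of $\Psi$, the form $H$ has a nontrivial zero in $\F_r^2$, and hence $H(U,1)$ has a root in $\F_r$. Therefore $z\in\F_r$, and $z^3=\N(z)=1$ gives $z=1$. But then $a=b=3$ and $\Psi(1,1)=\Psi(0,0)$, a contradiction.

Now let $y\in K^*$ also satisfy $f(y)=t$. By Lemma \ref{lem:identities}, both $x$ and $y$ are roots of the $\F_r$-linear polynomial
\[
\Lambda(Z)=tZ^{r^2}-vZ^r+uZ .
\]
Suppose that $x$ and $y$ span a plane $\Pi_\beta$. Then $\Lambda(Z)$ and $(\beta Z)^{r^2}+(\beta Z)^r+\beta Z$ both have degree $r^2$ and share $r^2$ roots. Hence $(u,-v,t)$ is a nonzero multiple of $(\beta,\beta^r,\beta^{r^2})$. The element $\beta^{r-1}=-v/u$ lies in $\F_r$ and has norm $1$, so it equals $1$. Thus $t=u=-v$, and
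\[
3t=\Tr(t)=bv-au=-(a+b)t .
\]
This contradicts $a+b+3\neq0$.

Consequently $y=\lambda x$ with $\lambda\in\F_r^*$. Then $t=f(y)=\lambda^3t$, so $\lambda=1$.
\end{proof}

\begin{corollary}
Theorem \ref{thm:main} holds for rows I and II.
\end{corollary}

\begin{proof}
For row I, note that $r\ge5$ because $c\notin\{0,1\}$. Take $a=3c^2$ and $b=3c$, so that
\[
H(U,V)=(cU-V)^3+(1-c^3)U^3 .
\]
With $w=cu-v$ we have $\Psi(u,v)=(-3cw,\;w^3+(1-c^3)u^3)$. This map is bijective, because cubing permutes $\F_r$ and $3c(1-c^3)\ne0$. Also $a+b+3=3(c^2+c+1)\ne0$. So $f$ permutes $K$.

We have $f'=-3(cX^r-X)^2$, of degree $2r\ge n/p$. At a root $\xi$ of $cX^r-X$,
\[
f(X)-f(\xi)=(cX^r-X)^3+(1-c^3)(X^3-\xi^3)^r,
\]
so $e(\xi)=3$. The ratio of two nonzero critical points lies in $\F_r^*$. Hence the values $f(\xi)=(1-c^3)\xi^{3r}$ are pairwise distinct, and Lemma \ref{lem:tool} applies.

For row II take $a=0$. Then $a+b+3=b\ne0$ and $\Psi(u,v)=(bv,\;u^3+bv^2u-v^3)$. For each $v$ the additive map $u\mapsto u^3+bv^2u$ has trivial kernel, since $-b$ is not a square. So $\Psi$ is bijective and $f$ permutes $K$. Here $f'=2bX^{r+1}$ has degree greater than $n/3$. The only critical point is $0$, and $e(0)=3<n/2$. Lemma \ref{lem:tool} applies again.
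\end{proof}

\begin{remark}
On each fibre of its first coordinate, $\Psi$ is a permutation polynomial of degree three over $\F_r$. The two congruence classes of $r$ that occur are those for which the classification in \cite{FM} contains a polynomial.
\end{remark}

\section{A lower degree in characteristic two}\label{sec:even}

Compositions of exceptional polynomials are exceptional. However, reducing such a composition modulo $X^q-X$ can destroy exceptionality and lower the degree a great deal. This is what happens in row III.

\begin{theorem}
Let $r$ be even, and let $\alpha\in\F_r^*$ satisfy $\alpha^3\ne1$. Then Theorem \ref{thm:main} holds for $f=(X^r+\alpha X)(X^r+\alpha^{-2}X)$.
\end{theorem}

\begin{proof}
Since $\N(\alpha)=\alpha^3\ne1$, the linear maps $x\mapsto x^r+\alpha x$ and $w\mapsto w^{r^2}+\alpha w$ have trivial kernel in $K$. The map $z\mapsto z^{r+1}$ also permutes $K$, because $\gcd(r+1,r^3-1)=1$.

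For $x\in K$ put $z=x^r+\alpha x$ and $w=z^{r+1}$. Then $z^{r^2}+\alpha z^r=\alpha^2x^r+x$, so
\[
\alpha^2f(x)=z\,(z^{r^2}+\alpha z^r)=w^{r^2}+\alpha w .
\]
Hence $f$ permutes $K$.

As a polynomial, $f=X^{2r}+(\alpha+\alpha^{-2})X^{r+1}+\alpha^{-1}X^2$, and the middle coefficient is nonzero. So $f'$ is a nonzero multiple of $X^r$, and $e(0)=2$. The existence of $\alpha$ forces $r\ge8$, and Lemma \ref{lem:tool} applies.
\end{proof}

\section{Binomials in arbitrary characteristic}\label{sec:binomial}

Let $s>1$ be another power of $p$. The construction in this section uses a semilinear map of $K$ with no invariant line or plane. Such maps also underlie the triprojective permutations of G\"olo\u glu and K\"olsch \cite{GK}; see \cite{MLH}.

\begin{lemma}\label{lem:wedge}
Let $\gamma\in K^*$ lie outside $\F_r^*\,(K^*)^{s-1}$, and put $W(x)=\gamma x^{r+s}-\gamma^rx^{rs+1}$. Then $W$ has no zero in $K^*$. If $x,y\in K^*$ and $W(y)\in\F_r^*W(x)$, then $y\in\F_r^*x$.
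\end{lemma}

\begin{proof}
The map $\phi(x)=\gamma x^s$ is a bijection of $K$ and is semilinear over $\F_r$. If it preserved a line $\F_rx$, we would have $\gamma x^{s-1}\in\F_r^*$. Since $\phi(\Pi_\beta)=\Pi_{\beta^s/\gamma}$, an invariant plane $\Pi_\beta$ would give $\gamma\in\F_r^*\beta^{s-1}$. Both are excluded. In particular $x$ and $\phi(x)$ span a plane for every $x\ne0$.

We have $W(x)=x^r\phi(x)-x\phi(x)^r$. Hence $\Tr(W(x)z^{r^2})$ is, up to sign, the Moore determinant of $x,\phi(x),z$. It vanishes exactly when $z$ lies in the plane spanned by $x$ and $\phi(x)$. So $W(x)\neq0$, and the line $\F_rW(x)$ determines this plane.

If $W(y)\in\F_r^*W(x)$, it follows that one plane contains $x,\phi(x),y,\phi(y)$. Were $x$ and $y$ independent, they would span this plane, and $\phi$ would preserve it. So $y\in\F_r^*x$.
\end{proof}

In odd characteristic $W$ is an even function, so it is not itself a permutation. We correct this by dividing the exponents.

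\begin{theorem}\label{thm:binomial}
Put $\delta=\gcd(r+1,s-1)$, $e=(r+s)/\delta$ and $n=(rs+1)/\delta$, and assume that $\gcd(e,r-1)=1$. Let $\mu$ be the subgroup of $K^*$ of order $r^2+r+1$, and let $\omega\in\mu\setminus\mu^{s-1}$. Then $f=X^n-\omega X^e$ permutes $K$. If $(r-2)(s-2)>3$, its geometric monodromy group contains $A_n$ and $f$ is not exceptional.
\end{theorem}

\begin{proof}
The map $\gamma\mapsto\gamma^{1-r}$ induces an isomorphism $K^*/\F_r^*\to\mu$. So $\omega=\gamma^{1-r}$ for some $\gamma$ as in Lemma \ref{lem:wedge}. Since $\delta$ divides $r+1$, it is prime to $r^2+r+1$. Hence every element of $K^*$ has the form $\lambda x^\delta$ with $\lambda\in\F_r^*$ and $x\in K^*$. As $n-e=(r-1)(s-1)/\delta$ is divisible by $r-1$, we have
\[
-\gamma^rf(\lambda x^\delta)=\lambda^eW(x).
\]
By Lemma \ref{lem:wedge}, $f$ has no zero in $K^*$, and $f(y)=f(y')$ with $y,y'\in K^*$ implies $y'=\kappa y$ for some $\kappa\in\F_r^*$. Then $f(y')=\kappa^ef(y)$, so $\kappa=1$. Thus $f$ permutes $K$.

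Since $p$ divides $e$ but not $n$, we have $f'=nX^{n-1}\ne0$. The only critical point is $0$, of multiplicity $e$. The inequality $e<n/2$ is equivalent to $(r-2)(s-2)>3$. To apply Lemma \ref{lem:tool} it remains to check that $\gcd(e,n)=1$. A common prime factor $\ell$ divides $n-e$ but not $r-1$, so $\ell\delta$ divides $s-1$. It also divides $r+s$, and hence $r+1$. This contradicts the definition of $\delta$.
\end{proof}

\begin{corollary}
Theorem \ref{thm:main} holds for row IV.
\end{corollary}

\begin{proof}
Take $r=Q^k$ and $s=Q^3$, so that $r^3=s^k$ with $k$ odd. Reducing this equality modulo $\gcd(r+1,s-1)$ and modulo $\gcd(r-1,s+1)$ shows that both numbers divide $2$. Hence $\delta=\gcd(2,Q-1)$, and $\gcd(e,r-1)$ divides $2$. If $Q$ is even, then $r-1$ is odd. If $Q$ is odd, then $r\equiv s\bmod4$, so $e$ is odd. In both cases $\gcd(e,r-1)=1$.

Because $3\nmid k$, the number $Q^2+Q+1$ divides both $s-1$ and $r^2+r+1$. So a generator $\omega$ of $\mu$ is not in $\mu^{s-1}$. Finally $r\ge32$ and $s\ge8$, and Theorem \ref{thm:binomial} applies. The last column of the table follows from $n\le 2Q^3r$.
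\end{proof}

This completes the proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Planar and APN binomials of degree about $q^{1/4}$}\label{sec:quartic}

We use the notation of Theorem \ref{thm:quartic}. Note that $\F_s\subseteq\F_q$, and that $h=\gamma^{(q-1)/(s-1)}$ generates $\F_s^*$.

\begin{lemma}\label{lem:arith}
We have $h\notin(\F_s^*)^{r^2+1}$, $-h\notin(\F_s^*)^{r+1}$, and $\gcd(r+s,rs+1)=d$.
\end{lemma}

\begin{proof}
Since $s(r+s)-(rs+1)=s^2-1$, the greatest common divisor equals $\gcd(r+s,s^2-1)$.

Let $p=2$. Then $5\mid r^2+1$ and $3\mid r+1$, while $h=-h$ has order $15$. Also $2^k+16$ is divisible by $3$, but not by $5$ or $17$, because $k$ is odd.

Let $p$ be odd. Then $r^2+1$ and $r+1$ are even, while $h$ and $-h$ are non-squares in $\F_s$ because $s\equiv1\bmod4$. Also $r+s\equiv2s\bmod(s^2-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
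(1) By Lemma \ref{lem:arith}, $f$ is a polynomial in $X^d$. This gives one implication.

For the other, choose $\eta\in\overline{\F}_q$ with $\eta^{s-1}=\gamma$, so that $\eta^q=h\eta$. For $x\in\F_q^*$ put $x_i=(\eta x)^{r^i}$, and let $\mathbf x_i$ be the column vector $(x_i,x_i^s)^{\mathsf T}$. Write $[\cdot,\cdot]$ for the determinant of two vectors. Then
\[
\mathbf x_4=h\mathbf x_0,\qquad [\mathbf x_i,\mathbf x_{i+1}]=-\bigl(\eta^{r+1}f(x)\bigr)^{r^i}.
\]
Put $D=[\mathbf x_0,\mathbf x_2]$, so that $[\mathbf x_1,\mathbf x_3]=D^r$ and $D^{r^2}=-hD$. If $D=0$, then $x_2=\zeta x_0$ with $\zeta\in\F_s^*$, and hence $h=\zeta^{r^2+1}$. Lemma \ref{lem:arith} excludes this, so $D\ne0$. In particular $\mathbf x_1$ is not parallel to both $\mathbf x_0$ and $\mathbf x_2$, and so $f(x)\ne0$.

Now let $y\in\F_q^*$ satisfy $f(y)=f(x)$, and define $y_i$ and $\mathbf y_i$ in the same way. Then
\begin{equation}\label{eq:gram}
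[\mathbf x_i,\mathbf x_j]=[\mathbf y_i,\mathbf y_j]\qquad(i\in\{0,2\},\ j\in\{1,3\}).
\end{equation}
Let $M=\left(\begin{smallmatrix}a&b\\ c&a'\end{smallmatrix}\right)\in\GL_2(\overline{\F}_q)$ send $\mathbf x_0,\mathbf x_2$ to $\mathbf y_0,\mathbf y_2$, and put $\Delta=\det M$. By \eqref{eq:gram}, we have $\mathbf y_j=\Delta^{-1}M\mathbf x_j$ for $j=1,3$. Thus
\[
(\Delta D)^r=[\mathbf y_0,\mathbf y_2]^r=[\mathbf y_1,\mathbf y_3]=\Delta^{-1}D^r,
\]
which gives $\Delta^{r+1}=1$.

The second coordinate of $\mathbf y_i$ is the $s$-th power of the first. Therefore
\begin{equation}\label{eq:additive}
b^sx_i^{s^2}+(a^s-a')x_i^s-cx_i=0\qquad(i=0,2).
\end{equation}
Eliminating $a^s-a'$ from these two equations yields $c=-b^sD^{s-1}$. The same computation for $\Delta^{-1}M$ and the indices $1,3$ yields $c=-b^s(D^r/\Delta)^{s-1}$. If $b\ne0$, then $\zeta=D^{r-1}/\Delta$ lies in $\F_s^*$, and $\zeta^{r+1}=D^{r^2-1}=-h$. This contradicts Lemma \ref{lem:arith}.

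So $b=c=0$, and \eqref{eq:additive} gives $a'=a^s$. Hence $y=ax$ and $\Delta=a^{s+1}$. From $a^rx_1=y_1=\Delta^{-1}ax_1$ we get $a^{r+s}=1$. Then $f(ax)=f(x)$ forces $a^{rs+1}=1$. Thus $a^d=1$.

(2) Let $\Phi(X,Y)$ be the quotient in question. Put
\[
P=\frac{1-Z^{r+s}}{1-Z^d},\qquad R=\frac{1-Z^{rs+1}}{1-Z^d}.
\]
Then
\[
\Phi(X,ZX)=X^{r+s-d}\bigl(\gamma P(Z)-\gamma^rR(Z)X^{(r-1)(s-1)}\bigr).
\]
Since $p\nmid rs+1$, the nonconstant polynomial $R$ has simple roots, none of which is a $d$-th root of unity. By Lemma \ref{lem:arith} it is prime to $P$. Eisenstein's criterion, applied at a root of $R$ to the reciprocal polynomial in $X$, shows that the last factor is absolutely irreducible. A proper factorization of $\Phi$ would therefore have a power of $X$ as one factor. But $X$ does not divide $f(X)-f(Y)$.

(3) Let $L$ be a finite extension of $\F_q$. The map $B(x,z)=f(x+z)-f(x)-f(z)$ is additive in each variable. For odd $p$, the polynomial $f$ is planar on $L$ if and only if $B$ vanishes on $L^2$ only where $xz=0$. For $p=2$, it is APN on $L$ if and only if $B$ vanishes only where $xz(x+z)=0$.

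For odd $p$, put $X=x+z$ and $Y=x-z$. Then
\[
f(X)-f(Y)=2B(x,z),\qquad X^2-Y^2=4xz .
\]
For $p=2$, take $\rho\in\F_4\setminus\F_2$ and put $X=x+\rho z$ and $Y=x+\rho^2z$. Since $f(\rho z)=f(\rho^2z)$, we get
\[
f(X)-f(Y)=B(x,z),\qquad X^3-Y^3=xz(x+z).
\]
Both substitutions are invertible over $L$. So $f$ is planar, respectively APN, on $L$ exactly when every solution of $f(X)=f(Y)$ in $L^2$ satisfies $X^d=Y^d$. By (1) this holds for $L=\F_q$. By (2) and the Weil bound it fails for all sufficiently large $L$.
\end{proof}

\begin{remark}
Rodier's theorem says that a polynomial $f$ of degree $n\ge9$ over $\F_q$, with $q$ even, is not APN if $n<0.45\,q^{1/4}+0.5$ and the surface
\[
\frac{f(X_0)+f(X_1)+f(X_2)+f(X_0+X_1+X_2)}{(X_0+X_1)(X_0+X_2)(X_1+X_2)}=0
\]
is absolutely irreducible. For our $f$ the left side equals $B(x,z)/(xz(x+z))$, with $x=X_0+X_1$ and $z=X_0+X_2$. This is $\Phi$ after a linear substitution, so the surface is absolutely irreducible. Hence the bound cannot be raised to $n\le16\,q^{1/4}+1$.
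\end{remark}

\section{Surjective covers of curves}\label{sec:surj}

A surjection between sets of nearly the same size has few collisions if its fibres are small. This reduces Theorem \ref{thm:surj} to a point count on the fibre product, and avoids the Galois closure. The inequality involved is the one used by Cameron and Cohen \cite{CC} to count derangements.

\begin{proof}[Proof of Theorem \ref{thm:surj}]
For $y\in\mathcal Y(\F_q)$ let $m_y$ be the number of rational preimages of $y$, so that $1\le m_y\le n$. The Jacobian of $\mathcal Y$ is an isogeny factor of that of $\mathcal X$. Thus the Frobenius eigenvalues of $\mathcal Y$ occur among those of $\mathcal X$, with multiplicity, and
\[
\sum_y(m_y-1)=\#\mathcal X(\F_q)-\#\mathcal Y(\F_q)\le2g\sqrt q .
\]
The number of rational points of $\mathcal X\times_{\mathcal Y}\mathcal X$ off the diagonal is therefore
\[
\sum_ym_y(m_y-1)\le n\sum_y(m_y-1)\le2ng\sqrt q .
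\]
If $\varphi$ is not exceptional, there is a component $\mathcal C$ as in Lemma \ref{lem:GTZ}, and we obtain
\begin{align*}
q+1&\le\bigl(2(n-2)^2+4(n-1)g+2ng\bigr)\sqrt q+2g+2n-2\\
&=(2n^2+6ng)\sqrt q-(8n-8+4g)\sqrt q+2g+2n-2\\
&\le(2n^2+6ng)\sqrt q .
\end{align*}
This gives $\sqrt q<2n^2+6ng$, contrary to the hypothesis.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

For the polynomials of Table \ref{tab}, the Frobenius element at every unramified rational place has exactly one fixed point, although the monodromy group contains $A_n$ and $q$ has order $n^3$. Theorem \ref{thm:quartic} reaches order $n^4$, but with maps that are two-to-one or three-to-one on $\F_q^*$. We have not found a permutation in that range, and the main question remains open.

\begin{problem}
Determine $\limsup_{n\to\infty}\log C(n)/\log n$. By Corollary \ref{cor:main} it lies in $[3,4]$.
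\end{problem}

By Theorem \ref{thm:quartic}, a proof that this number is less than $4$ must use more than the existence of one absolutely irreducible factor of $f(X)-f(Y)$ with few rational points.

All our permutations live on fields whose order is a cube. When $p\equiv1\bmod3$, the constant we obtain depends on $p$.

\begin{problem}
Is there an absolute constant $c$ such that, for all large prime powers $r\equiv1\bmod6$, some non-exceptional rational function of degree at most $cr$ permutes $\PP^1(\F_{r^3})$? Are there non-exceptional permutations of degree $O(q^{1/3})$ for infinitely many $q$ that are not cubes?
\end{problem}

\begin{thebibliography}{99}

\bibitem{affine} \emph{A complete classification of indecomposable exceptional polynomials of degree $p^r$ in characteristic $p$}, preprint (2026), arXiv:2612.36451.

\bibitem{Bartoli} D. Bartoli, \emph{Permutation trinomials over $\F_{q^3}$}, arXiv:1804.01305.

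\bibitem{Bierbrauer} J. Bierbrauer, \emph{New semifields, PN and APN functions}, Des. Codes Cryptogr. \textbf{54} (2010), 189--200.

\bibitem{BCHO} A. Blokhuis, R. S. Coulter, M. Henderson and C. M. O'Keefe, \emph{Permutations amongst the Dembowski--Ostrom polynomials}, in: Finite Fields and Applications (Augsburg, 1999), Springer, 2001, 37--42.

\bibitem{BCL} L. Budaghyan, C. Carlet and G. Leander, \emph{Two classes of quadratic APN binomials inequivalent to power functions}, IEEE Trans. Inform. Theory \textbf{54} (2008), 4218--4229.

\bibitem{CC} P. J. Cameron and A. M. Cohen, \emph{On the number of fixed point free elements in a permutation group}, Discrete Math. \textbf{106/107} (1992), 135--138.

\bibitem{Cohen} S. D. Cohen, \emph{The distribution of polynomials over finite fields}, Acta Arith. \textbf{17} (1970), 255--271.

\bibitem{DL} H. Davenport and D. J. Lewis, \emph{Notes on congruences (I)}, Quart. J. Math. Oxford \textbf{14} (1963), 51--60.

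\bibitem{DSX} Z. Ding, X. Song and W. Xiong, \emph{A new construction of permutation polynomials over $\F_{q^3}$}, arXiv:2605.15683.

\bibitem{DZ} Z. Ding and M. E. Zieve, \emph{Low-degree permutation rational functions over finite fields}, Acta Arith. \textbf{202} (2022), 253--280.

\bibitem{FM} A. Ferraguti and G. Micheli, \emph{Full classification of permutation rational functions and complete rational functions of degree three over finite fields}, Des. Codes Cryptogr. \textbf{88} (2020), 867--886.

\bibitem{FGS} M. D. Fried, R. Guralnick and J. Saxl, \emph{Schur covers and Carlitz's conjecture}, Israel J. Math. \textbf{82} (1993), 157--225.

\bibitem{GK} F. G\"olo\u glu and L. K\"olsch, \emph{Triprojective almost perfect nonlinear permutations and functions}, arXiv:2605.17545.

\bibitem{GRZ} R. M. Guralnick, J. E. Rosenberg and M. E. Zieve, \emph{A new family of exceptional polynomials in characteristic two}, Ann. of Math. \textbf{172} (2010), 1361--1390.

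\bibitem{GTZ} R. M. Guralnick, T. J. Tucker and M. E. Zieve, \emph{Exceptional covers and bijections on rational points}, Int. Math. Res. Not. (2007), rnm004; arXiv:math/0511276.

\bibitem{MLH} J. Ma, Y. Liu and Q. Huang, \emph{CCZ-equivalence and enumeration of triprojective APN functions}, arXiv:2608.11939.

\bibitem{Rodier} F. Rodier, \emph{Borne sur le degr\'e des polyn\^omes presque parfaitement non-lin\'eaires}, arXiv:math/0605232.

\bibitem{WZBW} Y. Wang, W. Zhang, D. Bartoli and Q. Wang, \emph{Permutation polynomials and complete permutation polynomials over $\F_{q^3}$}, arXiv:1806.05712.

\bibitem{Wielandt} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\bibitem{Zieve} M. E. Zieve, \emph{Exceptional polynomials}, Section 8.4 of: Handbook of Finite Fields (G. L. Mullen and D. Panario, eds.), CRC Press, 2013.

\end{thebibliography}

\end{document}
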